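\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Coefficients of whole-plane SLE]{The almost sure coefficient problem\\ for whole-plane SLE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(\zeta)=\zeta+\sum_{n\geq 2}a_n\zeta^n$ be the whole-plane $\mathrm{SLE}_\kappa$ map, and let $1/f(1/\zeta)=\zeta+\sum_{n\geq 0}b_n\zeta^{-n}$ be its exterior version. For every $\kappa>0$ we prove that, almost surely,
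\[
\limsup_{n\to\infty}\frac{\log|b_n|}{\log n}=-\lambda(\kappa),\qquad
\limsup_{n\to\infty}\frac{\log|a_n|}{\log n}=\begin{cases}1-\kappa/2,&\kappa\leq 4,\\ -\lambda(\kappa),&\kappa\geq 4.\end{cases}
\]
Here $\lambda(\kappa)\in[1,3/2)$ is explicit, is invariant under $\kappa\mapsto16/\kappa$, and has a freezing transition at $\kappa=\sqrt{17}-3$.

The main step is a uniform square-root cancellation estimate: no coefficient exceeds a quadratic mean of the coefficients by more than a factor $\exp(C(\log\log n)^2)$. We obtain it from an integration by parts formula for Schiffer variations and an induction on scales. We also determine the exponents of the low moments $\E|b_n|^q$ for $q\leq 3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mathcal S$ be the class of univalent functions $f$ on the unit disc $\D$ with $f(0)=0$ and $f'(0)=1$. Given $\kappa>0$ and a standard Brownian motion $B$, put $W_t=W_0+\sqrt\kappa B_t$. There is a unique Loewner chain $(f_t)_{t\geq0}$ with $e^{-t}f_t\in\mathcal S$ and
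\begin{equation}\label{eq:chain}
\partial_tf_t(\zeta)=\zeta f_t'(\zeta)\frac{e^{iW_t}+\zeta}{e^{iW_t}-\zeta}.
\end{equation}
Its initial element $f=f_0$ is the (interior) \textit{whole-plane $\mathrm{SLE}_\kappa$ map}, and $g(\zeta)=1/f(1/\zeta)$ is the \textit{exterior} map. We write
\[
f(\zeta)=\zeta+\sum_{n\geq2}a_n\zeta^n,\qquad g(\zeta)=\zeta+\sum_{n\geq0}b_n\zeta^{-n}.
\]
The starting point $W_0$ only rotates these maps, and has no effect on $|a_n|$ or $|b_n|$.

Loewner introduced \eqref{eq:chain} in order to estimate the $a_n$, so it is natural to ask how large they are when the driving function is Brownian. This \textit{coefficient problem for SLE} was initiated by Duplantier, Nguyen, Nguyen and Zinsmeister \cite{DNNZ}. They proved (see also Loutsenko \cite{Loutsenko}) that
\begin{equation}\label{eq:DNNZ}
\E|a_n|^2=n\quad(\kappa=2),\qquad\qquad \E|a_n|^2=1\quad(\kappa=6).
\end{equation}
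Further exact formulas and averaged integral means spectra were obtained in \cite{BDZ,BS,DHLZ}. These results concern expectations, which can be dominated by rare events. To our knowledge, the size of the coefficients of a typical sample has not been determined.

Much more is known about the modulus of the derivative. Beliaev and Smirnov \cite{BS} computed the averaged integral means spectrum $\beta(p)$ of $g$, and Gwynne, Miller and Sun \cite{GMS} proved their conjecture for the almost sure bulk spectrum. Combined with Cauchy's formula, these results give
\begin{equation}\label{eq:cauchy}
|b_n|\leq n^{-1+\beta(1)+o(1)}\quad\text{a.s.},\qquad \beta(1)=\frac{(4+\kappa)\big(4+\kappa-\sqrt{16+\kappa^2}\big)}{4\kappa}-1>0.
\end{equation}
No general principle improves on this. Littlewood \cite{Littlewood} showed that the coefficients of a bounded univalent function need not be $O(1/n)$, and Carleson and Jones \cite{CJ} proved that Cauchy's estimate gives the correct exponent in the worst case. To go further one must exhibit cancellation in the Cauchy integral, at all frequencies simultaneously.

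There is a parallel problem for Gaussian multiplicative chaos. Garban and Vargas \cite{GV} conjectured that its Fourier coefficients decay as fast as Parseval's identity allows, and this was proved by Lin, Qiu and Tan \cite{LQT} (see also \cite{OV}). Those proofs use independence between disjoint arcs of the circle. For SLE the independence is in capacity time, and the arc corresponding to a time interval is itself random. In this paper we use this randomness of the boundary parametrisation as the source of cancellation, and determine the almost sure exponents of $a_n$ and $b_n$ for all $\kappa$.

\subsection{Main results}
Let $\kappa_*=\min(\kappa,16/\kappa)$, and let $\sigma=\sigma(\kappa)\in(0,1]$ be the positive root of $(4+\kappa)^2\sigma^2=8\kappa(1+\sigma)$. Thus
\begin{equation}\label{eq:lambda}
\sigma=\frac{4\kappa+\sqrt{8\kappa(2+\kappa)(8+\kappa)}}{(4+\kappa)^2},\quad\text{and we set}\quad
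\lambda(\kappa):=\begin{cases}3/2-\kappa_*/4,&\kappa_*\leq\sqrt{17}-3,\\ 2-\sigma,&\kappa_*\geq\sqrt{17}-3.\end{cases}
\end{equation}
The number $\sigma$ is an increasing function of $\kappa_*$. It equals $(\sqrt{17}-1)/4$ at $\kappa_*=\sqrt{17}-3$ and $1$ at $\kappa_*=4$. Hence $\lambda$ is continuous and $1\leq\lambda<3/2$, with $\lambda=1$ only at $\kappa=4$.

\begin{theorem}\label{thm:main}
For every $\kappa>0$, almost surely,
\[
\limsup_{n\to\infty}\frac{\log|b_n|}{\log n}=-\lambda(\kappa)\qquad\text{and}\qquad
\limsup_{n\to\infty}\frac{\log|a_n|}{\log n}=\begin{cases}1-\kappa/2,&\kappa\leq 4,\\ -\lambda(\kappa),&\kappa\geq 4.\end{cases}
\]
\end{theorem}

\noindent This improves \eqref{eq:cauchy} by a power of $n$ for every $\kappa$, and shows that $nb_n\to0$ almost surely when $\kappa\neq4$. It also shows how far \eqref{eq:DNNZ} is from the typical behaviour. The almost sure exponent of $a_n$ is $0$ at $\kappa=2$, and is $-(44-4\sqrt{21})/25=-1.026\ldots$ at $\kappa=6$.

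The cancellation behind Theorem \ref{thm:main} is contained in the next result. For $s\in\R$, define $A_n=A_n^{(s)}$ and $R_n=R_n^{(s)}$ by
\begin{equation}\label{eq:An}
\frac{\zeta f'(\zeta)}{f(\zeta)}\Big(\frac{f(\zeta)}{\zeta}\Big)^s=\sum_{n\geq0}A_n\zeta^n,\qquad R_n=\bigg(\frac1n\sum_{m\geq0}|A_m|^2e^{-2m/n}\bigg)^{1/2}.
\end{equation}
If $s\neq0$ and $(f(\zeta)/\zeta)^s=\sum_n c_n^{(s)}\zeta^n$, then $A_n^{(s)}=(1+n/s)c_n^{(s)}$. In particular,
\begin{equation}\label{eq:dictionary}
A^{(1)}_{n-1}=na_n,\qquad A^{(-1)}_{n+1}=-nb_n.
\end{equation}

\begin{theorem}[Square-root cancellation]\label{thm:sqrt}
Fix $\kappa>0$ and $s\in\R$. There is a constant $C$ such that for all large $n$,
\[
\PP\Big(|A_n|>e^{C(\log\log n)^2}R_n\Big)\leq e^{-(\log n)^2}.
\]
In particular, $|A_n|\leq n^{o(1)}R_n$ almost surely.
\end{theorem}

\noindent The trivial bound is $|A_n|\ll\sqrt n\,R_n$. Note that $R_n$ is random, so the theorem compares each sample with its own quadratic mean. For this reason a single argument covers all $\kappa$, and the phase transitions only appear when $R_n$ is estimated.

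To prove Theorem \ref{thm:sqrt}, we cut an arc containing $N$ wavelengths of $e^{inx}$ into about $N^{1/3}$ pieces. A Schiffer variation slides any one piece by a wavelength, while changing the amplitude of the integrand and the law of $f$ by a relative amount $O(N^{-2/3})$. This gives square-root cancellation between the pieces, and we then repeat the argument inside each piece. The use of a random change of variable to produce Fourier decay goes back to Kahane \cite{Kahane}.

The exponent in Theorem \ref{thm:main} is attained by many coefficients, and it also governs the low moments.

\begin{cor}[Many large coefficients]\label{cor:many}
Almost surely, for every $\varepsilon>0$ there are infinitely many $N$ such that $|b_n|\geq n^{-\lambda(\kappa)-\varepsilon}$ for at least $N^{1-\varepsilon}$ integers $n\leq N$.
\end{cor}

\begin{cor}[Low moments]\label{cor:low}
For every $\kappa>0$ and $0<q\leq3/2$,
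\[
\limsup_{n\to\infty}\frac{\log\E|b_n|^q}{\log n}=-q\lambda(\kappa).
\]
\end{cor}

\noindent At $\kappa=2$, for instance, the exponent of $\E|b_n|$ is $-1.075\ldots$. That of $(\E|b_n|^2)^{1/2}$ is at least $-17/16=-1.0625$, because $\beta(2)=7/8$ \cite{BDZ,BS}. This is an analogue of the better than square-root cancellation found by Harper \cite{Harper} for random multiplicative functions, here with a power saving.

Finally, the proof applies to every positive power of $f$. Taking $s=1/m$ below gives the exponents for the $m$-fold symmetric maps $f(\zeta^m)^{1/m}$ studied in \cite{DHLZ,DNNZ}.

\begin{theorem}\label{thm:powers}
For every $s>0$, almost surely, $\limsup_{n}\log|c_n^{(s)}|/\log n$ equals $s(2-\kappa/2)-1$ if $\kappa\leq4$, and equals $-\lambda(\kappa)$ if $\kappa\geq4$.
\end{theorem}

\noindent These results concern upper limits. We do not prove a lower bound for a prescribed coefficient.

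\subsection*{Organisation}
Section \ref{sec:sqrt} proves Theorem \ref{thm:sqrt}. The integration by parts formula is stated in Section \ref{sec:setup}, used in Section \ref{sec:induction} and proved in Section \ref{sec:ibp}. Section \ref{sec:main} combines Theorem \ref{thm:sqrt} with estimates for $R_n$ to prove Theorems \ref{thm:main} and \ref{thm:powers} and the corollaries. The appendices contain distortion estimates and a moment formula.

\subsection*{Notation}
We write $X\ll Y$ or $X=O(Y)$ if $|X|\leq CY$, and $X\asymp Y$ if $X\ll Y\ll X$. Constants may depend on $\kappa$, $s$ and other fixed exponents. They are deterministic, except in almost sure asymptotic statements. We write $\HH$ for the upper half-plane, $\|\cdot\|_p$ for the norm of $L^p(\PP)$, and $Sh=h'''/h'-\frac32(h''/h')^2$ for the Schwarzian derivative. Throughout,
\[
k(z):=\cot(z/2).
\]
Thus $k'=-(1+k^2)/2$. As $\Im z\to+\infty$, the function $k(z)+i$ and its derivatives are $O(e^{-\Im z})$.

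\section{Square-root cancellation}\label{sec:sqrt}

From now on, $W_0$ is uniform on $[0,2\pi)$ and independent of $B$.

\subsection{The reverse flow and Schiffer variations}\label{sec:setup}
To each $f\in\mathcal S$ we associate the holomorphic function $h$ on $\HH$ with $e^{ih(z)}=f(e^{iz})$ and $h(z)-z\to0$ as $\Im z\to\infty$. Let $\mathcal H$ be the set of all such functions. It is compact for locally uniform convergence. The function in \eqref{eq:An} becomes
\begin{equation}\label{eq:F}
F(z)=F_s(z):=h'(z)e^{is(h(z)-z)}=\sum_{m\geq0}A_me^{imz},\qquad R_n^2=\frac1{2\pi n}\int_0^{2\pi}|F(x+i/n)|^2\dd x.
\end{equation}
By Loewner's theory \cite[Chapter 6]{Pommerenke}, $f=f_t\circ\varphi_t$, where $e^t\varphi_t\in\mathcal S$ and $e^t\varphi_t\to f$. Writing $\varphi_t(e^{iz})=e^{iX_t(z)}$, we have
\begin{equation}\label{eq:flow}
\partial_tX_t(z)=-k\big(X_t(z)-W_t\big),\qquad X_0(z)=z,\qquad h(z)=\lim_{t\to\infty}\big(X_t(z)-it\big).
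\end{equation}

For $w\in\HH$ with $y=\Im w$, define
\begin{equation}\label{eq:fields}
\begin{aligned}
v_w(z)&=\frac i2\big(k(z-\bar w)-k(z-w)\big)=\frac{\sinh y}{\cosh y-\cos(z-\Re w)},\\
V_w(\xi)&=-\frac i2h'(w)^2\big(k(\xi-h(w))+i\big).
\end{aligned}
\end{equation}
The \textit{Schiffer variation} of $h$ with pole at $w$ is
\begin{equation}\label{eq:variation}
\delta_wh:=V_w\circ h-v_wh'.
\end{equation}
The poles of the two terms cancel, so $\delta_wh$ is holomorphic on $\HH$. The first term deforms the image of $h$, and the second reparametrises its boundary.

We call a complex-valued functional $G(h)$ \textit{admissible} if, for some compact $K\subset\HH$, it is a $C^1$ function of $h|_K$ (in the real Fr\'echet sense) on a neighbourhood of $\mathcal H|_K$ in $C(K)$. By compactness, $G$ and its differential are bounded on $\mathcal H$. We write $\delta_wG$ for the derivative of $G$ at $h$ in the direction $\delta_wh$. The operator $\delta_w$ obeys the product and chain rules, and commutes with complex conjugation.

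\begin{proposition}[Integration by parts]\label{prop:ibp}
Let $0<\Im w\leq1$. There is a real random variable $D_w$, with $|D_w|\ll(\Im w)^{-2}$, such that
\[
\E\{\delta_wG\}=\E\{D_wG\}
\]
for every admissible $G$.
\end{proposition}
\begin{proof}
See Section \ref{sec:ibp}.
\end{proof}

This is the only property of SLE used in the proof of Theorem \ref{thm:sqrt}. Formulas of this type are known for SLE loop measures, by work of Gordina, Qian and Wang \cite{GQW} and of Baverez and Jego \cite{BJ1}. Related results for SLE weldings are in \cite{BJ2,FS}. We need a version for the whole-plane map, for all $\kappa$, and will prove it directly.

\subsection{Induction on scales}\label{sec:induction}
Fix a large $n$ and an integer $P\geq\log n$, and write $\Phi(x)=F(x+i/n)$. For an interval $I\subset\R$ of length $|I|\leq1$, let $\mathcal T(I)$ be the set of functions $\chi:\R\to\mathbb C$ which vanish outside $I$ and have Lipschitz constant at most $1/|I|$. Put
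\[
c(\chi)=\int_\R\chi(x)\Phi(x)e^{-inx}\dd x,\qquad R(I)=\bigg(\frac1n\int_I|\Phi(x)|^2\dd x\bigg)^{1/2}.
\]
The function $F$ has no zeros, and Cauchy's formula expresses $h'$ in terms of $h$. Hence $c(\chi)$, $R(I)$ and $1/R(I)$ are admissible. For $1\leq N\leq n$, define
\[
\Lambda(N)=\max\bigg(1,\ \sup_{|I|\leq N/n}\ \sup_{\chi\in\mathcal T(I)}\Big\|\frac{c(\chi)}{R(I)}\Big\|_{2P}\bigg).
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:trivial}
\int_I|\Phi|\leq\sqrt{n|I|}\,R(I),\qquad\text{and so}\qquad\Lambda(N)\leq\sqrt N.
\end{equation}

\begin{proposition}\label{prop:step}
Uniformly in $n$, $P\geq\log n$ and $1\leq N\leq n$, we have $\Lambda(N)\ll P\,\Lambda(N^{3/4})$.
\end{proposition}

\begin{proof}
By \eqref{eq:trivial} and the monotonicity of $\Lambda$, it is enough to consider an interval $I=[u_0,u_0+N/n]$ with $N\geq2^{24}$. Fix $\chi\in\mathcal T(I)$, and write $R=R(I)$ and $Y=c(\chi)/R$. Set
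\[
M=\lfloor N^{1/3}\rfloor,\qquad y=\frac{|I|}M,\qquad\eta=\frac1{ny}=\frac MN.
\]
This choice of $M$ ensures that
\begin{equation}\label{eq:parameters}
\eta\sqrt N\leq M^{-1/2},\qquad\eta M\leq1,\qquad 4\leq 2ny\leq N^{3/4}.
\end{equation}

We first subdivide $I$. For $0\leq j\leq M$, let $u_j=u_0+jy$ and $\omega_j(x)=\max(0,1-|x-u_j|/y)$, so that $\sum_j\omega_j=1$ on $I$. Let $J_j=[u_{j-1},u_{j+1}]$ for $0<j<M$, and let $J_0=J_1$ and $J_M=J_{M-1}$. Then $J_j\subset I$, the function $\chi\omega_j$ vanishes outside $J_j$, and almost every point lies in at most three of the $J_j$. The ratios $\rho_j=R(J_j)/R$ therefore satisfy
\begin{equation}\label{eq:rho}
\rho_j\leq1,\qquad\sum_j\rho_j^2\leq3,\qquad\sum_j\rho_j\ll\sqrt M.
\end{equation}
Let $w_j=u_j+iy$, and define
\[
\partial_j=\frac yn\,\delta_{w_j},\qquad\pi_j(x)=y\,v_{w_j}(x+i/n).
\]
Since $1/n\leq y/2$ and $\cosh y-\cos z=2\sin\frac{z+iy}2\sin\frac{z-iy}2$, we have
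\begin{equation}\label{eq:pi}
|\pi_j(x)|\asymp\frac{y^2}{(x-u_j)^2+y^2},\qquad|\pi_j'(x)|\ll\frac{|\pi_j(x)|}y\qquad(x\in I).
\end{equation}

Next we compute the effect of $\partial_j$. By \eqref{eq:F} and \eqref{eq:variation},
\[
\delta_wF=\Big(\frac{(\delta_wh)'}{h'}+is\,\delta_wh\Big)F=\big(V_w'\circ h+isV_w\circ h-isv_w\big)F-(v_wF)'.
\]
By Lemma \ref{lem:distortion}(iii), $V_{w_j}\circ h$ and $V_{w_j}'\circ h$ are $O(y^{-2})$ on the line $\Im z=1/n$. Therefore, on $I$,
\begin{equation}\label{eq:dPhi}
\partial_j\Phi=-\frac1n(\pi_j\Phi)'+O(\eta|\Phi|).
\end{equation}
Suppose that $\psi$ vanishes outside an interval $J\subset I$, is $O(1)$, and has Lipschitz constant $O(1/y)$. Integrating \eqref{eq:dPhi} by parts against $\psi(x)e^{-inx}$ gives
\begin{equation}\label{eq:dc}
\partial_jc(\psi)=-ic(\psi\pi_j)+O\Big(\eta\int_J|\Phi|\Big).
\end{equation}
Lemma \ref{lem:distortion}(ii) gives $|\Phi'|\ll n|\Phi|$, so \eqref{eq:dPhi} also shows that $|\partial_j\Phi|\ll(\eta+|\pi_j|)|\Phi|$. Put $r_j=|\partial_jR|/R$. As $\sum_j|\pi_j|\ll1$ on $I$, we obtain
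\begin{equation}\label{eq:dR}
\sum_jr_j\leq\frac1{nR^2}\int_I|\Phi|\sum_j|\partial_j\Phi|\ll\eta M+1\ll1.
\end{equation}

We now introduce the test functions at the smaller scale:
\[
\psi_j=\frac{i\chi\omega_j}{\pi_j},\qquad\chi_{lj}=(1+|l-j|)^2\chi\omega_l\pi_j\qquad(0\leq j,l\leq M).
\]
By \eqref{eq:pi}, these are bounded multiples of elements of $\mathcal T(J_j)$ and $\mathcal T(J_l)$ respectively. They are deterministic, and there are at most $n$ of them. Let
\[
Q=1+\max_j\frac{|c(\psi_j)|}{R(J_j)}+\max_{l,j}\frac{|c(\chi_{lj})|}{R(J_l)}.
\]
We bound the $2P$-th power of each maximum by the corresponding sum. Since $n|J_j|\leq N^{3/4}$ and $P\geq\log n$, this gives
\begin{equation}\label{eq:Q}
\|Q\|_{2P}\ll n^{1/(2P)}\Lambda(N^{3/4})\ll\Lambda(N^{3/4}).
\end{equation}

Let $Z_j=c(\psi_j)/R$, so that $|Z_j|\leq Q\rho_j$. The function $\psi_j$ was chosen so that $-i\psi_j\pi_j=\chi\omega_j$. Summing \eqref{eq:dc} over $j$, and using \eqref{eq:trivial}, \eqref{eq:parameters} and \eqref{eq:dR}, we find that
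\begin{equation}\label{eq:divergence}
Y=\sum_j\partial_jZ_j+O\Big(\eta\sqrt N+\sum_j|Z_j|r_j\Big)=\sum_j\partial_jZ_j+O(Q).
\end{equation}
On the other hand, \eqref{eq:dc} with $\psi=\chi$ and the identity $\chi\pi_j=\sum_l(1+|l-j|)^{-2}\chi_{lj}$ give
\[
|\partial_jY|\ll Q\sum_l\frac{\rho_l}{(1+|l-j|)^2}+M^{-1/2}+|Y|r_j.
\]
We multiply by $|Z_j|\leq Q\rho_j$ and sum over $j$. By \eqref{eq:rho}, \eqref{eq:dR} and $2\rho_j\rho_l\leq\rho_j^2+\rho_l^2$,
\begin{equation}\label{eq:gradient}
\sum_j|Z_j||\partial_jY|\ll Q^2+Q|Y|.
\end{equation}
Lastly, the variables $D_j=(y/n)D_{w_j}$ from Proposition \ref{prop:ibp} are $O(\eta)$, so
\begin{equation}\label{eq:score}
\sum_j|D_jZ_j|\ll\eta\sqrt M\,Q\leq Q.
\end{equation}

We turn these three estimates into a moment bound, in the manner of Stein's method (compare \cite{Chatterjee}). Let $H=\bar Y|Y|^{2P-2}$, so that $|\partial_jH|\leq2P|Y|^{2P-2}|\partial_jY|$. Proposition \ref{prop:ibp} with $G=HZ_j$ gives
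\[
\E\{H\partial_jZ_j\}=\E\{D_jHZ_j\}-\E\{Z_j\partial_jH\}.
\]
Hence, by \eqref{eq:divergence}--\eqref{eq:score},
\[
\E|Y|^{2P}=\E\{HY\}\ll P\,\E\big\{|Y|^{2P-1}Q+|Y|^{2P-2}Q^2\big\}.
\]
The variable $Y$ is bounded, so H\"older's inequality yields $\|Y\|_{2P}^2\ll P\|Y\|_{2P}\|Q\|_{2P}+P\|Q\|_{2P}^2$. Thus $\|Y\|_{2P}\ll P\|Q\|_{2P}$, and \eqref{eq:Q} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqrt}]
Take $P=\lceil(\log n)^2\rceil$ and $L=\lceil4\log\log n\rceil$, so that $n^{(3/4)^L}\leq e$. Applying Proposition \ref{prop:step} $L$ times, and then \eqref{eq:trivial}, gives
\[
\Lambda(n)\leq\sqrt e\,(CP)^L=\exp\big(O((\log\log n)^2)\big).
\]
We have $A_n=\frac e{2\pi}\int_0^{2\pi}\Phi(x)e^{-inx}\dd x$. A fixed Lipschitz partition of unity on $\R/2\pi\mathbb Z$ writes this as a sum of $O(1)$ bounded multiples of terms $c(\chi)$, with $\chi\in\mathcal T(I)$ and $|I|=1$. For these intervals $R(I)\ll R_n$, so $\|A_n/R_n\|_{2P}\ll\Lambda(n)$. By Markov's inequality, $|A_n|/R_n$ exceeds $e$ times this norm with probability at most $e^{-2P}$. The almost sure statement follows from the Borel--Cantelli lemma.
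\end{proof}

\subsection{Proof of Proposition \ref{prop:ibp}}\label{sec:ibp}
We realise $\delta_w$ by an adapted perturbation of the driving function and of its clock, and then differentiate Girsanov's formula, following the method of Bismut \cite{Bismut}. The identity \eqref{eq:transport} below is a linearised, reverse-time form of the conformal restriction calculation in \cite{LSW}; see also \cite{SW}.

Fix $w$. Until the last paragraph of the proof, constants may depend on $w$ and on the compact set $K$ associated with $G$. Define
\[
v_t(\xi)=\frac i2\Big(\overline{X_t'(w)}^{\,2}k\big(\xi-\overline{X_t(w)}\big)-X_t'(w)^2k\big(\xi-X_t(w)\big)\Big).
\]
At $t=0$ this is the field $v_w$ of \eqref{eq:fields}. For real $\xi$ it equals $\Im\big(X_t'(w)^2k(\xi-X_t(w))\big)$. Let $U_t,U_t',U_t'',U_t'''$ be the values of $v_t$ and of its first three derivatives at $W_t$. These are real adapted processes. Lemma \ref{lem:distortion} applies to $X_t-it\in\mathcal H$, and $\Im X_t(w)$ increases with $t$. So $|X_t'(w)|\ll1$ and $\Im X_t(w)\geq\max(\Im w,t-O(1))$, whence
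\begin{equation}\label{eq:Ubounds}
U_t\ll1,\qquad|U_t'|+|U_t''|+|U_t'''|\ll e^{-t}.
\end{equation}
By \eqref{eq:flow},
\[
\partial_t\big(X_t'^{\,2}\big)=-2k'(X_t-W_t)X_t'^{\,2},\qquad\partial_t(SX_t)=-k'''(X_t-W_t)X_t'^{\,2}.
\]
We evaluate these at $w$, take imaginary parts and integrate. Since $k'$ and $k'''$ are even, we obtain
\begin{equation}\label{eq:integrals}
\int_0^\infty U_t'\,\dd t=-\frac12\Im\big(h'(w)^2\big),\qquad\int_0^\infty U_t'''\,\dd t=-\Im Sh(w).
\end{equation}

We claim that
\begin{equation}\label{eq:transport}
\partial_tv_t(\xi)=\big(v_t'(\xi)-2U_t'\big)k(\xi-W_t)-\big(v_t(\xi)-U_t\big)k'(\xi-W_t).
\end{equation}
Indeed, applying $\partial_a-2\partial_b$ to the addition formula $k(a)k(b)-1=(k(a)+k(b))k(a+b)$ gives
\[
k'(a)k(b)-2k(a)k'(b)=\big(k'(a)-2k'(b)\big)k(a+b)-\big(k(a)+k(b)\big)k'(a+b).
\]
Take $a=\xi-X_t(w)$ and $b=X_t(w)-W_t$, and multiply by $X_t'(w)^2$. This is \eqref{eq:transport} with $v_t$ replaced throughout by $X_t'(w)^2k(\xi-X_t(w))$. The same computation applies to the conjugate term, and the claim follows by linearity.

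We expand \eqref{eq:transport} at $\xi=W_t$, using $k(u)=2/u-u/6+O(u^3)$. This gives $(\partial_tv_t)(W_t)=3U_t''$ and $(\partial_tv_t')(W_t)=\frac43U_t'''+\frac13U_t'$. By It\^o's formula,
\begin{align}
\dd U_t&=U_t'\,\dd W_t+\big(\tfrac\kappa2+3\big)U_t''\,\dd t,\label{eq:dU}\\
\dd U_t'&=U_t''\,\dd W_t+\big(\big(\tfrac\kappa2+\tfrac43\big)U_t'''+\tfrac13U_t'\big)\dd t.\label{eq:dU1}
\end{align}

For small real $\varepsilon$, set $W_t^\varepsilon=W_t+\varepsilon U_t$ and $\tau_\varepsilon(t)=\int_0^t(1+\varepsilon U_u')^2\dd u$. Define
\[
\partial_tX_t^\varepsilon=-(1+\varepsilon U_t')^2k(X_t^\varepsilon-W_t^\varepsilon),\qquad X_0^\varepsilon(z)=z,\qquad h^\varepsilon=\lim_{t\to\infty}\big(X_t^\varepsilon-i\tau_\varepsilon(t)\big).
\]
After the time change $\tau_\varepsilon$, this is \eqref{eq:flow} with driving function $W^\varepsilon\circ\tau_\varepsilon^{-1}$. In particular $h^\varepsilon\in\mathcal H$, and $\Im X_t^\varepsilon(z)\geq\max(\Im z,t-O(1))$ for $z\in K$. The derivative $\Xi_t=\partial_\varepsilon X_t^\varepsilon$ vanishes at $t=0$ and satisfies
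\begin{equation}\label{eq:linearised}
\partial_t\Xi_t=-(1+\varepsilon U_t')^2k'(X_t^\varepsilon-W_t^\varepsilon)(\Xi_t-U_t)-2U_t'(1+\varepsilon U_t')k(X_t^\varepsilon-W_t^\varepsilon).
\end{equation}
By \eqref{eq:Ubounds}, the coefficients of this linear equation are $O(e^{-t})$ on $K$. So $\Xi_t$ is bounded and converges as $t\to\infty$, uniformly in $\varepsilon$ and $z\in K$. The same holds for $\partial_\varepsilon\tau_\varepsilon(t)$. Consequently $\varepsilon\mapsto h^\varepsilon|_K$ is $C^1$, with a deterministic bound on its derivative.

At $\varepsilon=0$, it follows from \eqref{eq:flow} and \eqref{eq:transport} that $v_t\circ X_t-v_wX_t'$ solves \eqref{eq:linearised}. It vanishes at $t=0$, so it equals $\Xi_t$. As $t\to\infty$ we have $k(X_t(z)-\overline{X_t(w)})\to-i$ and $X_t(z)-X_t(w)\to h(z)-h(w)$. With \eqref{eq:integrals}, this gives
\begin{equation}\label{eq:firstvariation}
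\partial_\varepsilon h^\varepsilon\big|_{\varepsilon=0}=\frac12\overline{h'(w)}^{\,2}-\frac i2h'(w)^2k\big(h-h(w)\big)-v_wh'+i\Im\big(h'(w)^2\big)=\delta_wh.
\end{equation}

We now change the measure. By \eqref{eq:dU},
\[
\dd W_t^\varepsilon=\sqrt\kappa\,(1+\varepsilon U_t')(\dd B_t+\theta_t^\varepsilon\,\dd t),\qquad\theta_t^\varepsilon=\frac{\varepsilon(\kappa/2+3)U_t''}{\sqrt\kappa\,(1+\varepsilon U_t')}.
\]
Since $\theta_t^\varepsilon\ll|\varepsilon|e^{-t}$, the variable
\[
\mathcal Z^\varepsilon=(1+\varepsilon U_0')\exp\Big(-\int_0^\infty\theta_t^\varepsilon\,\dd B_t-\frac12\int_0^\infty(\theta_t^\varepsilon)^2\dd t\Big)
\]
is a probability density, and is differentiable in $L^1$ at $\varepsilon=0$. Its first factor is the Jacobian at $W_0$ of the circle diffeomorphism $x\mapsto x+\varepsilon v_w(x)$. So $W_0^\varepsilon$ is uniform modulo $2\pi$ under $\mathcal Z^\varepsilon\dd\PP$. By the theorems of Girsanov and Dambis--Dubins--Schwarz, $\kappa^{-1/2}(W^\varepsilon\circ\tau_\varepsilon^{-1}-W_0^\varepsilon)$ is a standard Brownian motion under this measure, independent of $W_0^\varepsilon$. Therefore
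\[
\E\{\mathcal Z^\varepsilon G(h^\varepsilon)\}=\E\{G(h)\}.
\]
Differentiating at $\varepsilon=0$ and using \eqref{eq:firstvariation}, we obtain $\E\{\delta_wG\}=\E\{D_wG\}$ with
\[
D_w=\frac{\kappa+6}{2\kappa}\int_0^\infty U_t''\,\dd W_t-U_0'.
\]

It remains to bound $D_w$ uniformly in $w$. Integrating \eqref{eq:dU1} over $[0,\infty)$ and inserting \eqref{eq:integrals} evaluates the stochastic integral, and gives
\[
D_w=\frac{\kappa+6}{12\kappa}\Im\Big((3\kappa+8)Sh(w)+h'(w)^2\Big)-\frac{3\kappa+6}{2\kappa}\,v_w'(W_0).
\]
Each term is $O((\Im w)^{-2})$, by Lemma \ref{lem:distortion}(ii) and \eqref{eq:fields}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

After Theorem \ref{thm:sqrt}, the problem only involves the moduli of $f$ and $f'$. We need two estimates for these. Write $\lambda=\lambda(\kappa)$ and $\mathcal M(y)=\max_{|\zeta|=e^{-y}}|f(\zeta)|$.

\begin{proposition}\label{prop:means}
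Let $\kappa>0$.
\begin{enumerate}
\item[(i)] There is $p\in[3/2,2]$ such that $\E\{(R_n^{(-1)})^p\}\ll n^{p(1-\lambda)}$.
\item[(ii)] For every $s\in\R$, almost surely, $\limsup_n\log R_n^{(s)}/\log n\geq1-\lambda$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:growth}
If $\kappa>4$, then $f$ is almost surely bounded. If $\kappa\leq4$, then almost surely
\[
\limsup_{y\to0}\frac{\log\mathcal M(y)}{\log(1/y)}=2-\frac\kappa2.
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:powers} assuming Propositions \ref{prop:means} and \ref{prop:growth}]
The quantity $nR_n^2$ increases with $n$. So Proposition \ref{prop:means}(i), with Markov's inequality and the Borel--Cantelli lemma along powers of two, gives $R_n^{(-1)}\leq n^{1-\lambda+o(1)}$ almost surely. By Theorem \ref{thm:sqrt}, $|A_n^{(-1)}|$ obeys the same bound.

In the other direction, a bound $\sum_{m\leq N}|A_m|^2\ll N^\theta$ with $\theta>0$ implies $nR_n^2\ll n^\theta$, by partial summation. Since $3-2\lambda>0$, Proposition \ref{prop:means}(ii) shows that for every $s$, almost surely,
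\begin{equation}\label{eq:lower}
\limsup_{N\to\infty}\frac{\log\sum_{m\leq N}|A_m^{(s)}|^2}{\log N}\geq3-2\lambda,\qquad\text{and hence}\qquad\limsup_{n\to\infty}\frac{\log|A_n^{(s)}|}{\log n}\geq1-\lambda.
\end{equation}
With \eqref{eq:dictionary}, this proves the claim for $b_n$.

Now let $s>0$; the case $s=1$ gives the claim for $a_n$. If $\kappa>4$, then $|f(\zeta)/\zeta|$ is almost surely bounded above and below. So $R_n^{(s)}\asymp R_n^{(-1)}$, and the argument just given applies again.

Suppose that $\kappa\leq4$. The quadratic means of $h'$ on horizontal lines decrease with the height, and $h$ is injective modulo $2\pi$. By Lemma \ref{lem:distortion}(i), for $y\leq1/2$,
\[
\int_0^{2\pi}|h'(x+iy)|^2\dd x\leq\frac2y\int_{y/2}^y\int_0^{2\pi}|h'(x+iu)|^2\dd x\,\dd u\ll\frac{\log(1/y)}y,
\]
because the double integral is the area of a subset of a cylinder of height $O(\log(1/y))$. Hence $R_n^{(s)}\ll\mathcal M(1/n)^s\sqrt{\log n}$. Theorem \ref{thm:sqrt} and Proposition \ref{prop:growth} then give $|c_n^{(s)}|\leq n^{s(2-\kappa/2)-1+o(1)}$ almost surely.

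For $\kappa=4$, the matching lower bound is \eqref{eq:lower}. For $\kappa<4$, a bound $c_n^{(s)}\ll n^{\theta-1}$ with $\theta>0$ implies $\mathcal M(y)^s\ll y^{-\theta}$. By Proposition \ref{prop:growth}, this forces $\theta\geq s(2-\kappa/2)$.
\end{proof}

When $\kappa\leq3$, the upper bound for $a_n$ also follows from Proposition \ref{prop:growth} and the classical coefficient estimates for rapidly growing univalent functions \cite{Baernstein}. Those estimates do not extend to slow growth, or to the $b_n$.

\subsection{Proof of Proposition \ref{prop:means}}
For $\gamma>0$, set
\begin{equation}\label{eq:parabola}
b=\frac{\kappa\gamma^2}2,\qquad p=\Big(2+\frac\kappa2\Big)\gamma-b,\qquad r=b-\gamma.
\end{equation}
We only use values of $\gamma$ for which $p>0$. By Lemma \ref{lem:distortion}(ii), $|F_s|$ changes by a bounded factor along a horizontal segment of length $y$ at height $y$. Thus, for $y\leq1$,
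\begin{equation}\label{eq:sup}
\max_x|F_s(x+iy)|^p\ll\frac1y\int_0^{2\pi}|F_s(x+iy)|^p\dd x.
\end{equation}

\begin{proof}[Proof of (i)]
Write $F=F_{-1}$ and $y=1/n$. We have $r>-p$, and $|f|\gg1$ on $|\zeta|=e^{-y}$. So Lemma \ref{lem:moment} gives $\E|F(x+iy)|^p\ll y^{-b}$.

The expectation of $\int|F|^2$ can be carried by level sets of $|F|$ which lie above its typical maximum. We therefore cut off the level sets at the maximum before taking expectations. This is the usual way of capturing freezing; see \cite[Lemma 3.2]{Hamdan} for the case of random Euler products. For $p\leq2$, \eqref{eq:sup} gives
\[
R_n^2\ll y\max_x|F(x+iy)|^{2-p}\int_0^{2\pi}|F(x+iy)|^p\dd x\ll y^{2-2/p}\Big(\int_0^{2\pi}|F(x+iy)|^p\dd x\Big)^{2/p}.
\]
Hence $\E R_n^p\ll n^{1+b-p}$. It remains to choose $\gamma$ so that $p\in[3/2,2]$ and $(1+b)/p=2-\lambda$.

If $\kappa_*\leq\sqrt{17}-3$, take $\gamma=\min(1,4/\kappa)$. Then $p=2$ and $b=\kappa_*/2$, as required. Otherwise, choose $\gamma$ so that $b=1/(1+\sigma)$. The equation defining $\sigma$ gives $(2+\kappa/2)\gamma=2/\sigma$, so
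\[
p=\frac{2+\sigma}{\sigma(1+\sigma)},\qquad\frac{1+b}p=\sigma.
\]
This value of $p$ decreases from $2$ to $3/2$ as $\sigma$ increases from $(\sqrt{17}-1)/4$ to $1$.
\end{proof}

For the lower bound we use the following consequence of \cite[Corollary 1.9]{GMS}. In the notation of that paper, $\sigma=s_+$ and $3-2\lambda=\xi_{\mathrm{IMS}}(2)$.

\begin{theorem}[Gwynne--Miller--Sun]\label{thm:GMS}
Let $\kappa>0$, and let $\Gamma$ be a chordal $\mathrm{SLE}_\kappa(\rho)$ in $\D$, possibly with an interior force point. Almost surely, the following holds for all $t>0$ before $\Gamma$ reaches that point or the continuation threshold. If $\varphi$ maps $\D$ conformally onto a component of $\D\setminus\Gamma[0,t]$, and $E_\delta=\{x\in[0,2\pi):|\varphi(e^{ix})|\leq1-\delta\}$, then
\begin{equation}\label{eq:GMS}
\sup_{\delta>0}\ \limsup_{y\to0}\frac{\log\int_{E_\delta}|\varphi'(e^{ix-y})|^2\dd x}{\log(1/y)}\geq3-2\lambda.
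\end{equation}
\end{theorem}

\begin{proof}[Proof of (ii)]
Fix $T>0$. The map $\varphi_T$ is the inverse of the radial Loewner map at time $T$ driven by $(W_{T-t})_{t\leq T}$. It therefore maps $\D$ onto the component containing $0$ of the complement of a radial $\mathrm{SLE}_\kappa$ curve run for time $T$. In particular, it extends continuously to $\overline\D$. Up to an almost surely positive stopping time, radial $\mathrm{SLE}_\kappa$ is a time change of chordal $\mathrm{SLE}_\kappa(\kappa-6)$ with force point $0$ \cite{SchrammWilson}. So $\varphi=\varphi_T$ satisfies \eqref{eq:GMS} with probability tending to $1$ as $T\to0$.

For each $\delta>0$, uniform continuity gives $|\varphi_T(e^{ix-y})|\leq1-\delta/2$ for all $x\in E_\delta$ and all small $y$. We have $f=f_T\circ\varphi_T$, with $f_T$ conformal on $\D$. Hence $|F_s(x+iy)|\asymp|\varphi_T'(e^{ix-y})|$ at these points, with random constants independent of $x$ and $y$. By \eqref{eq:F} and the monotonicity of integral means, \eqref{eq:GMS} then implies that $\limsup_n\log(nR_n^2)/\log n\geq3-2\lambda$. This last event does not depend on $T$, so it has probability one.
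\end{proof}

\subsection{Proof of Proposition \ref{prop:growth}}
For the upper bounds, take $\gamma$ slightly larger than $2/\kappa$ in \eqref{eq:parabola}. Then $p,r>0$ and $1+b-p=r(2-1/\gamma)$. Put $\nu=r/p$. By Lemma \ref{lem:moment} and \eqref{eq:sup},
\[
\E\max_x|F_\nu(x+iy)|^p\ll y^{-1-b}.
\]
The maximum is monotone in $y$, and $|(e^{i\nu h})'|\leq\nu|F_\nu|$. So the Borel--Cantelli lemma along dyadic $y$ gives, almost surely,
\[
\max_x\big|(e^{i\nu h})'(x+iy)\big|\leq y^{-1-\nu(2-1/\gamma)+o(1)}.
\]
We integrate this along vertical lines, noting that $|e^{i\nu h(z)}|=|f(e^{iz})|^\nu$. If $\kappa>4$ we may take $\gamma<1/2$, and then $f$ is bounded. If $\kappa\leq4$ we get $\mathcal M(y)\leq y^{-(2-1/\gamma)+o(1)}$, and we let $\gamma$ decrease to $2/\kappa$.

The lower bound is trivial for $\kappa=4$, so let $\kappa<4$. Fix $T>0$, and solve $\partial_t\xi_t=k(\xi_t-W_{T-t})$ from $\xi_0=W_T+\pi$. Then $\vartheta_t=\xi_t-W_{T-t}$ satisfies
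\[
\dd\vartheta_t=\cot(\vartheta_t/2)\,\dd t+\sqrt\kappa\,\dd\widehat B_t,\qquad\vartheta_0=\pi,
\]
where $\widehat B_t=B_T-B_{T-t}$. This radial Bessel process stays in $(0,2\pi)$, and is ergodic with invariant density proportional to $\sin^{4/\kappa}(\vartheta/2)$.

Put $x=\xi_T$. The solution of \eqref{eq:flow} started from $x$ is $t\mapsto\xi_{T-t}$, which avoids the singularities of the equation. So $X_T$ extends analytically to a neighbourhood of $x$, is real on the real axis there, and
\[
\frac{\log X_T'(x)}T=\frac1T\int_0^T\frac{\dd t}{2\sin^2(\vartheta_t/2)}\longrightarrow\frac{\int_0^\pi\sin^{4/\kappa-2}u\,\dd u}{2\int_0^\pi\sin^{4/\kappa}u\,\dd u}=\frac2{4-\kappa}
\]
in probability as $T\to\infty$. Since $X_T$ maps $\HH$ into itself, its Nevanlinna representation shows that $\Im X_T(x+iy)\leq yX_T'(x)$. With $y_T=1/X_T'(x)$, we thus have $|\varphi_T(e^{ix-y_T})|\geq e^{-1}$. The growth theorem for $e^{-T}f_T\in\mathcal S$ now gives $\mathcal M(y_T)\geq e^{T-1}/4$. Along a suitable deterministic sequence of times, $T/\log(1/y_T)\to2-\kappa/2$ almost surely, and the lower bound follows.\qed

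\subsection{Corollaries}
For Corollary \ref{cor:many}, put $\mu=3-2\lambda\in(0,1]$. We may assume that $\varepsilon<\mu/2$. Call $n$ \textit{large} if $|b_n|\geq n^{-\lambda-\varepsilon}$. Suppose that for all sufficiently big $N$, fewer than $N^{1-\varepsilon}$ integers $n\leq N$ are large. By Theorem \ref{thm:main} we have $n^2|b_n|^2\leq n^{\mu-1+o(1)}$, and $n^{\mu-1}$ is non-increasing. Hence
\[
\sum_{n\leq N}n^2|b_n|^2\leq N^{o(1)}\sum_{n\leq N^{1-\varepsilon}}n^{\mu-1}+\sum_{n\leq N}n^{\mu-1-2\varepsilon}\ll N^{\mu(1-\varepsilon)+o(1)}+N^{\mu-2\varepsilon}.
\]
This contradicts the first inequality in \eqref{eq:lower}.

For Corollary \ref{cor:low}, recall that $|b_n|\leq1$ for $n\geq1$, by the area theorem. Theorem \ref{thm:sqrt}, H\"older's inequality and Proposition \ref{prop:means}(i) give
\[
\E|b_n|^q\leq n^{-q+o(1)}\,\E\big\{(R_{n+1}^{(-1)})^q\big\}+e^{-(\log n)^2}\leq n^{-q\lambda+o(1)}.
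\]
Conversely, suppose that $\E|b_n|^q\ll n^{-q\lambda-2\theta}$ for some $\theta\in(0,1)$. Then $\sum_nn^{q\lambda+\theta-1}|b_n|^q$ is almost surely finite. But by Corollary \ref{cor:many}, its $N$-th partial sum is at least $N^{1-\varepsilon}N^{\theta-1-q\varepsilon}$ for infinitely many $N$. This is a contradiction once $(1+q)\varepsilon<\theta$.\qed

\appendix

\section{Distortion estimates}

\begin{lemma}\label{lem:distortion}
Every $h\in\mathcal H$ is univalent on $\HH$ and satisfies $h(z+2\pi)=h(z)+2\pi$. Moreover, the following hold uniformly in $h\in\mathcal H$ and $w\in\HH$, with $y=\Im w$.
\begin{enumerate}
\item[(i)] $y+2\log(1-e^{-y})\leq\Im h(w)\leq y+\log4$.
\item[(ii)] If $y\leq1$, then $|h'(w)|\ll y^{-1}$, $|Sh(w)|\ll y^{-2}$ and $|F_s'(w)|\ll y^{-1}|F_s(w)|$.
\item[(iii)] If $y\leq1$ and $0<\Im z\leq y/2$, then $|V_w(h(z))|+|V_w'(h(z))|\ll y^{-2}$.
\end{enumerate}
\end{lemma}

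\begin{proof}
We have $h(z)=z-i\log(f(\zeta)/\zeta)$ with $\zeta=e^{iz}$, which gives $h(z+2\pi)=h(z)+2\pi$. If $h(z)=h(z')$, then $z-z'\in2\pi\mathbb Z$ because $f$ is injective, and hence $z=z'$.

We use the classical estimates in \cite[Chapter 1]{Pommerenke}. Part (i) is the growth theorem $|\zeta|/4\leq|f(\zeta)|\leq|\zeta|(1-|\zeta|)^{-2}$. The bound on $h'$ follows from $|\zeta f'/f|\leq(1+|\zeta|)/(1-|\zeta|)$. Every univalent function on $\HH$ satisfies $|h''/h'|\ll y^{-1}$ and $|Sh|\ll y^{-2}$. Since $F_s'/F_s=h''/h'+is(h'-1)$, this proves (ii).

For (iii), Koebe's theorem shows that the image of the disc $|\xi-w|<y/2$ contains the disc of radius $y|h'(w)|/8$ about $h(w)$. No point of $z+2\pi\mathbb Z$ lies in the first disc. So $h(z)-h(w)$ is at distance at least $y|h'(w)|/8$ from $2\pi\mathbb Z$. As $|k(u)|\ll1+\operatorname{dist}(u,2\pi\mathbb Z)^{-1}$, we conclude that
\[
|V_w(h(z))|+|V_w'(h(z))|\ll|h'(w)|^2\big(1+|k(h(z)-h(w))|^2\big)\ll|h'(w)|^2+y^{-2}\ll y^{-2}.\qedhere
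\]
\end{proof}

\section{A moment formula}

The following identity is due to Duplantier, Ho, Le and Zinsmeister \cite{DHLZ}. We include a short proof in our coordinates.

\begin{lemma}\label{lem:moment}
Let $\gamma>0$, and let $b,p,r$ be given by \eqref{eq:parabola}. For $z=x+iy\in\HH$,
\[
\E\big\{|h'(z)|^p|f(e^{iz})|^r\,\big|\,W_0\big\}=2^{-r}\frac{(\cosh y-\cos(x-W_0))^\gamma}{(\sinh y)^b}.
\]
In particular, the expectation is $O(y^{-b})$ for $y\leq1$.
\end{lemma}

\begin{proof}
Write $X_t(z)-W_t=x_t+iy_t$ and $\Delta_t=\cosh y_t-\cos x_t=2|\sin((x_t+iy_t)/2)|^2$. We evaluate $k$ and $k'$ at $x_t+iy_t$, where $k=(\sin x_t-i\sinh y_t)/\Delta_t$. By \eqref{eq:flow}, It\^o's formula and $k^2=-1-2k'$,
\begin{gather*}
\dd\log|X_t'(z)|=-\Re k'\,\dd t,\qquad\dd\log\sinh y_t=\frac{\cosh y_t}{\Delta_t}\dd t,\\
\dd\log\Delta_t=\Big(1+\Big(2+\frac\kappa2\Big)\Re k'\Big)\dd t-\Re k\,\dd W_t.
\end{gather*}
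Also $(\Re k)^2=\frac12(|k|^2+\Re(k^2))=(\cosh y_t)/\Delta_t-1-\Re k'$. Hence the process
\[
\mathcal N_t=e^{rt}|X_t'(z)|^p\Delta_t^\gamma(\sinh y_t)^{-b}
\]
has drift $\big(r+\gamma-b+((2+\kappa/2)\gamma-b-p)\Re k'\big)\mathcal N_t$, which vanishes by \eqref{eq:parabola}. For fixed $z$, the process is bounded because $X_t-it\in\mathcal H$ and $y_t\geq y$. So it is a martingale. It converges to $2^r|h'(z)|^p|f(e^{iz})|^r$, and the formula follows.
\end{proof}

\end{document}
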